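\documentclass[10pt, oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, slashed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\ren}{\mathrm{ren}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Av}{Av}

\title{Asymptotic Freedom from Constant Fields}
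\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elliott, Williams and Yoo which computes the one-loop $\beta$-function of Yang--Mills theory with fermions in Costello's version of the BV formalism. We show that the class of the $\beta$-functional is determined by two numbers. One is the average of the transverse projector over the $3$-sphere. The other is the value of the functional on a constant gauge field, which we read off from finite-dimensional determinants. The proof needs no gluon self-energy, change of gauge, heat kernel coefficient or index theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

In Costello's approach to perturbative field theory \cite{Costello}, a quantum field theory is a family of effective interactions, one for each length scale. Elliott, Williams and Yoo \cite{EWY} defined the one-loop $\beta$-function of such a family as the cohomology class of its derivative under rescaling. Their main theorem states that for Yang--Mills theory, with simple gauge algebra $\fg$ and fermions in a representation $V$, this class is given by the formula of Gross and Wilczek \cite{GW} and Politzer \cite{Politzer},
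\[\beta^{(1)}(g) = -\frac{g^3}{16\pi^2}\left(\frac{11}{3}C(\fg) - \frac43 C(V)\right).\]
Their argument combines a Gel'fand--Fuchs cohomology calculation with the evaluation of five Feynman diagrams by means of six heat kernel integrals. The purpose of this paper is to prove the same theorem, for the same gauge fixing and regularization, by elementary means.

The coefficient has many derivations in the physics literature. Martellini and Zeni \cite{MZ} obtained it from the diagrams of the first-order theory. The shortest textbook derivations pass to the background field gauge \cite{Abbott}, and then use a heat kernel coefficient \cite{Vassilevich} or a constant non-abelian background \cite[Section 17.5]{Weinberg}. Losev, Polyubin and Rosly \cite{LPR} applied the heat kernel method to the self-dual theory. More recently, Bittleston and Costello \cite{BC} derived the coefficient from the Grothendieck--Riemann--Roch theorem on twistor space. The background field and twistor calculations are brief, but each takes place in a different formulation of the theory, so that a comparison theorem is needed before it says anything about the class defined in \cite{EWY}. We compute that class directly.

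The idea is the following. Costello's gauge fixing is the Landau gauge, in which divergences involve the ghost only through its derivatives. As a result, the logarithmic divergence in the gauge sector is $y$ times the Yang--Mills action plus $z$ times the coboundary that rescales the gauge field. The $\beta$-function is proportional to $y$. The number $z$ is visible in the ghost term, and it equals $\frac34 g^2C(\fg)$ because three of the four directions are transverse to a given momentum. On a constant gauge field the action is quartic, so there we see $y+4z$, and there the divergence is a matter of linear algebra. The gauge field's coefficient appears as
\[\frac{11}{3} = 4\cdot\frac34 + \frac23 .\]

The ingredients have well-known sources. The property of the ghost is Taylor's non-renormalization theorem \cite{Taylor}; see also Blasi, Piguet and Sorella \cite{BPS}. The idea of testing on constant fields is taken from Weinberg's background gauge calculation \cite{Weinberg}. The algebraic lemmas of Section \ref{deformation_section} are elementary cases of standard results on local BRST cohomology \cite{BBH}. We express the divergence through the residue of Wodzicki \cite{Wodzicki} and Guillemin \cite{Guillemin}, as a residue determinant in the sense of Scott \cite{Scott}. The identification of the $\beta$-functional with a logarithmic counterterm is due to \cite{EWY}. We prove each of these facts in the form we need. Our contribution is to combine Taylor's theorem with constant fields, which removes both the gluon self-energy and the change of gauge from the proof.

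\subsection{Outline of the Paper}
Section \ref{BV_section} describes the classical theory, its propagator, and three facts about its local functionals. In Section \ref{beta_section} we write the $\beta$-functional as a residue and show that it is closed. In Section \ref{one_loop_section} we state the theorem, reduce it to two numbers, and compute them. The one estimate we need is proved in Appendix \ref{appendix}.

\subsection{Notation and Conventions}
\begin{itemize}
\item $G$ is a compact simple Lie group, $\la-,-\ra$ is an invariant inner product on $\fg$, and $V$ is a finite-dimensional representation, which we complexify if it is real. The coupling constant $g$ is non-zero.
\item The constant $C(V)$ is defined by $\tr_V(\xi\xi') = -C(V)\la \xi,\xi'\ra$ for $\xi,\xi' \in \fg$. This is the normalization in which it enters the fermion loop in \cite[Section 5.2]{EWY}. For an orthonormal basis $e_k$ of $\fg$ we have $\sum_k \mathrm{ad}(e_k)^2 = -C(\fg)$.
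\item Repeated indices are summed. The curvature is $F_{\mu\nu} = \del_\mu A_\nu - \del_\nu A_\mu + g[A_\mu,A_\nu]$, and $F_+$ is its self-dual part. Forms are paired as tensors, so $|F|^2 = \la F_{\mu\nu},F_{\mu\nu}\ra$. The Yang--Mills action, in its standard normalization, is
\[Y = \frac14\int|F|^2 = \frac12\int|F_+|^2 .\]
\item The Dirac matrices satisfy $\gamma_\mu\gamma_\nu+\gamma_\nu\gamma_\mu = 2\delta_{\mu\nu}$, and $\Delta = -\del_\mu\del_\mu$. Feynman diagrams are those of the weight $e^{-S/\hbar}$. Commutators are graded.
\item $\Av$ is the average over unit vectors $n \in S^3$. By rotation invariance,
\begin{equation}\label{moments}
\Av(n_\mu n_\nu) = \tfrac14\delta_{\mu\nu},\qquad
\Av(n_\mu n_\nu n_\rho n_\sigma) = \tfrac1{24}(\delta_{\mu\nu}\delta_{\rho\sigma}+\delta_{\mu\rho}\delta_{\nu\sigma}+\delta_{\mu\sigma}\delta_{\nu\rho}).
\end{equation}
\item A \emph{local functional} is the integral of a constant-coefficient polynomial in Schwartz fields on $\RR^4$ and their derivatives. The integrand is determined up to total derivatives, so it has a well-defined value on a constant field, which we call the \emph{density}.
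\end{itemize}

\section{Yang--Mills Theory in the BV Formalism} \label{BV_section}

\subsection{The First-Order Action}
As in \cite{EWY}, we quantize Yang--Mills theory in its first-order form, with massless fermions. The space $\cE$ of BV fields contains a ghost $c$, a $1$-form $A$ and a self-dual $2$-form $B$, all in the adjoint representation. It also contains a Dirac fermion, meaning independent odd spinors $\psi$ and $\bar\psi$ with values in $V$ and $V^*$, and an antifield for each of these fields. We use the metric to regard $c^\vee, A^\vee, B^\vee$ as forms of the same type as $c,A,B$. The gradings are as follows, and a derivative has dimension $1$.
\[\begin{array}{l|cccc|cccc}
 & c & A & B & \psi,\bar\psi & c^\vee & A^\vee & B^\vee & \psi^\vee,\bar\psi^\vee\\ \hline
\text{ghost number} & 1&0&0&0&-2&-1&-1&-1\\
\text{dimension} & 0&1&2&3/2&4&3&2&5/2
\end{array}\]
Writing $\nabla = \dd + gA$, the BV action is
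\begin{equation}\label{action}
S = \int \Big(\la B,F_+\ra - \tfrac12|B|^2 + \bar\psi\slashed\nabla\psi + \la A^\vee, \dd c + g[A,c]\ra + \sum_{\varphi = c,B,\psi,\bar\psi}\la\varphi^\vee,\delta\varphi\ra\Big).
\end{equation}
Here $\delta c = -\frac g2[c,c]$, and $\delta\varphi = -g\,c\cdot\varphi$ for the other three fields.

The interaction $I = g\,\del_gS$ is cubic and contains no derivatives. The classical master equation therefore says that $\cE[-1]$ is a dg Lie superalgebra, whose differential $Q$ comes from the free action and whose pointwise bracket comes from $I$. The BV pairing identifies the Hessian of $S$ at $\phi\in\cE$ with $Q+U$, where $U = [\phi,-]$.

\subsection{The Propagator}
Write $Q = Q_0+Q_1$, where $Q_1\colon B\to B^\vee$ comes from the term $-\frac12|B|^2$. Up to signs, $Q_0$ is the sum of the complexes
\[c\xrightarrow{\dd}A\xrightarrow{\dd_+}B^\vee,\qquad B\xrightarrow{\dd_+^*}A^\vee\xrightarrow{\dd^*}c^\vee,\qquad \psi\xrightarrow{\slashed\del}\bar\psi^\vee,\qquad \bar\psi\xrightarrow{\slashed\del}\psi^\vee .\]
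The gauge fixing operator $Q^\GF$ of \cite[Chapter 6]{Costello} and \cite{EWY} is the formal adjoint of $Q_0$. Thus $D = [Q,Q^\GF] = \Delta+N$, where $N = [Q_1,Q^\GF]$ is a first-order operator with components $B\to A$ and $A^\vee\to B^\vee$. Since $N^2=0$, the propagator $P(\eps,L) = \int_\eps^L Q^\GF e^{-tD}\dd t$ is the Fourier multiplier
\begin{equation}\label{propagator}
P(\eps,L)(p) = \int_\eps^L Q^\GF(p)\,\big(1-tN(p)\big)\,e^{-t|p|^2}\dd t .
\end{equation}
For $p\ne0$ put $P = P(0,\infty) = Q^\GF D^{-1}$. Its entries are homogeneous in $p$ of degree $-1$ or $-2$. As $D$ commutes with $Q$ and $Q^\GF$, we have
\begin{equation}\label{homotopy}
[Q,P]=1,\qquad P^2=0 .
\end{equation}

The image $\Lambda$ of $P$ is that of $Q^\GF$. It is the Lagrangian subspace on which $\dd^*A=0$, the antifield $A^\vee$ is exact, and the other antifields vanish. By (\ref{homotopy}), $PQ=1$ on $\Lambda$, so $P$ is the inverse of the free quadratic form on $\Lambda$. This is the Landau gauge. We write $a$, $\eta$ and $\dd\bar\eta$ for the $A$-, $c$- and $A^\vee$-components of an element of $\Lambda$. Eliminating $B$ from the free action leaves $\frac12\int\la a,\Delta a\ra$, so the $aa$-propagator is
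\begin{equation}\label{gluon}
|p|^{-2}(\delta_{\mu\nu}-n_\mu n_\nu)\,e_k\otimes e_k,\qquad n = p/|p| .
\end{equation}

\subsection{The Deformation Complex} \label{deformation_section}
The deformation complex is the space of local functionals, graded by ghost number, with differential $s=\{S,-\}$. We fix the overall sign of $s$ so that $s\phi = -Q\phi-\frac12[\phi,\phi]$. On functionals without antifields, $s$ is the gauge variation. It preserves dimension and commutes with the group $H = \mathrm{Spin}(4)\times G\times \mathrm U(1)$, where $\mathrm U(1)$ acts on $\psi$ and $\bar\psi$ by opposite phases.

Let $K$ be a constant matrix acting on a field $\varphi$, and contragrediently on $\varphi^\vee$. The resulting variation of $S$ is $\pm s\int\la\varphi^\vee,K\varphi\ra$, so it is exact. For instance, rescaling $A$ gives the coboundary
\begin{equation}\label{E}
E = \int\Big(\Big\la B,\frac{\dd}{\dd t}\Big|_{t=1}F_+(tA)\Big\ra + g\bar\psi\slashed A\psi - \la A^\vee,\dd c\ra\Big).
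\end{equation}

For a local functional $Z$, let $\overline Z$ be the result of substituting $B^\vee=0$ and $B=F_+$.

\begin{lemma}\label{auxiliary_lemma}
If $Z$ is a cocycle of dimension $4$ and $\overline Z$ depends only on $A,\psi,\bar\psi$, then $\overline Z$ is a cocycle cohomologous to $Z$.
\end{lemma}
\begin{proof}
Put $u=B^\vee$ and $v=sB^\vee$. Since $v = \pm(F_+-B)\pm g[c,B^\vee]$, we may use $u,v$ as variables in place of $B^\vee,B$. The functionals of dimension $4$ that vanish at $u=v=0$ form a subcomplex $\mathcal K$, which contains $Z-\overline Z$. Hence $s\overline Z$ lies in $\mathcal K$. It does not involve $u$ or $v$, so it is zero.

It remains to see that $\mathcal K$ is acyclic. Let $h$ be the odd derivation, commuting with derivatives, that sends $v$ to $u$ and kills the other variables. The derivation $[s,h]$ fixes $u$ and $v$, and sends each other variable to terms containing $u$. So it multiplies a term of degree $m$ in $u,v$ by $m$, up to terms of higher degree. Only $m=1,2$ occur in $\mathcal K$. Thus the null-homotopic map $[s,h]$ is invertible on $\mathcal K$.
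\end{proof}

\begin{lemma}\label{invariant_lemma}
An $H$-invariant cocycle of dimension $4$ that depends only on $A,\psi,\bar\psi$ has the form $yY+\int\bar\psi\slashed\nabla K\psi$, for a constant $y$ and an $H$-invariant matrix $K$. The second summand is exact.
\end{lemma}
\begin{proof}
Such a cocycle is gauge invariant, so its part of lowest polynomial degree is invariant under $A\mapsto A+\dd c$. Linear terms are total derivatives. The $H$-invariant quadratic terms are spanned by $\int|\dd A|^2$, $\int|\dd^*A|^2$ and the functionals $\int\bar\psi\slashed\del K\psi$, and gauge invariance excludes $\int|\dd^*A|^2$. After subtracting a functional of the stated form, we are left with monomials of the types $A\bar\psi\psi$, $AA\,\del A$ and $A^4$.

Consider the lowest part of what is left. Taking $c$ linear near a point shows that its Euler--Lagrange derivatives do not involve the undifferentiated field $A$. The derivative with respect to $\bar\psi$ then rules out the first type, and the derivative with respect to $A$ rules out the other two. So nothing is left. Finally, $\int\bar\psi\slashed\nabla K\psi$ is the variation of $S$ when $K$ acts on $\psi$.
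\end{proof}

\begin{lemma}\label{coupling_lemma}
The class $[Y]$ is non-zero, and $[g\,\del_gS] = -2[Y]$.
\end{lemma}
\begin{proof}
Suppose $Y=sW$. We may take $W$ to be $H$-invariant and of dimension $4$. Set $B=F_+$, and set all variables other than $A$ and $B$ to zero. Then $s$ vanishes on every variable except $A^\vee$, and $sA^\vee = \pm\delta Y/\delta A$. The only term of $W$ that contributes is therefore a multiple of $\int\la A^\vee,A\ra$. This makes $Y$ a multiple of $\frac{\dd}{\dd t}|_{t=1}Y(tA)$, which is impossible because $Y$ has non-zero quadratic and quartic parts.

Rescaling $A$ and $c$ together varies $S$ by $I+\int\la B,F_+\ra$, so this sum is exact. By Lemma \ref{auxiliary_lemma}, the cocycle $\int\la B,F_+\ra$ is cohomologous to $2Y$.
\end{proof}

\section{The $\beta$-functional as a Residue} \label{beta_section}

\subsection{The Residue}
A \emph{symbol} is a formal sum $\sigma=\sum_{j\le j_0}\sigma_j(x,p)$ of matrices acting on the fibre of $\cE$. Here $\sigma_j$ is smooth and homogeneous of degree $j$ in $p\ne0$, and polynomial in the fields and their derivatives at $x$. Symbols are multiplied like pseudodifferential operators:
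\begin{equation}\label{composition}
(\sigma\tau)(x,p) = \sum_\alpha\frac1{\alpha!}\,\del_p^\alpha\sigma(x,p)\cdot(-i\del_x)^\alpha\tau(x,p).
\end{equation}
For a symbol that vanishes at $\phi=0$, define the local functional
\[\Res\sigma = \int\Av\,\str\sigma_{-4}(x,n)\,\dd^4x,\]
where the supertrace counts the $A$-components positively.

The residue vanishes on commutators. To see this, integrate (\ref{composition}) by parts in $x$ and in $p$. Integration by parts in $p$ is allowed because $\Av(\del f/\del p_\mu)=0$ when $f$ is homogeneous of degree $-3$, by Stokes' theorem on the shell $1\le|p|\le2$.

\begin{definition}
Let $R = \frac12\Res\log(1+PU)$. The logarithm is defined by its power series, of which only four terms contribute.
\end{definition}

By construction $R$ is $H$-invariant and has ghost number zero. The two identities in (\ref{homotopy}) give two further properties.

\begin{lemma}\label{residue_lemma}
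The functional $R$ is closed, and it has an integrand in which $c$ appears only through its derivatives.
\end{lemma}
\begin{proof}
Consider the odd derivation $\cD = s+[Q,-]$ on symbols. We have $\cD P=1$, and $\cD U=-U^2$ by the Leibniz and Jacobi identities. Hence
\[\cD(1+PU) = U+PU^2 = (1+PU)U.\]
Since $\Res$ vanishes on commutators,
\[2\,sR = \Res\cD\log(1+PU) = \Res\big((1+PU)^{-1}\cD(1+PU)\big) = \Res U .\]
This is zero because $U$ does not depend on $p$.

Now split $U$ according to the components of $\phi$, and let $U_c$ be the part containing $c$. The propagator is $G$-invariant, so by (\ref{composition}) the commutator $[P,U_c]$ involves only derivatives of $c$. Moreover $PU_cP = [P,U_c]P$, since $P^2=0$. A word $PU_1\cdots PU_m$ that contributes to $R$ has ghost number zero, so some $U_j$ is not $U_c$. Rotate that letter to the end. Then every $U_c$ is followed by $P$, and working from left to right we can replace each $PU_c$ by $[P,U_c]$.
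\end{proof}

\subsection{Local RG Flow at One Loop}
The sum of the weights of all wheel graphs is
\[\Gamma_{\eps,L}(\phi) = \tfrac12\Str\log\big(1+P(\eps,L)U\big),\]
where $\Str$ is the operator supertrace. Here and below, functionals are formal power series in $\phi$ and limits are taken in each degree. The following lemma says that $R$ is the logarithmic divergence of this sum. It is proved in Appendix \ref{appendix}.

\begin{lemma}\label{wheel_lemma}
There are local functionals $R_1,R_2,R_3$, independent of $\eps$ and $L$, with the following property. If
\[I^{\mathrm{CT}}(\eps) = \sum_{j=1}^3\eps^{-j/2}R_j-\frac{\log\eps}{16\pi^2}R,\]
then $\Gamma_{\eps,L}-I^{\mathrm{CT}}(\eps)$ has a limit $\Gamma_L^\ren$ as $\eps\to0$. More precisely, its Fourier kernels converge pointwise, with polynomial bounds that are uniform in $\eps$.
\end{lemma}

Let $W(P(\eps,L),-)$ denote the sum over connected Feynman graphs. Modulo $\hbar^2$, the translation-invariant effective families with classical limit $I$ are the families
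\begin{equation}\label{family}
I[L] = \lim_{\eps\to0}W\big(P(\eps,L),\,I-\hbar I^{\mathrm{CT}}(\eps)+\hbar J\big)
\end{equation}
with $J$ local \cite[Chapter 2]{Costello}. A \emph{quantization} is such a family that also satisfies the quantum master equation. We will not need that equation.

We recall the definitions of \cite{EWY}. For a component of dimension $d$ put $\phi_\lambda(x) = \lambda^{-d}\phi(x/\lambda)$, and let $I_\lambda[L](\phi) = I[\lambda^2L](\phi_\lambda)$. The family is \emph{strictly renormalizable} if $I_\lambda[L]$ depends on $\lambda$ only through polynomials in $\log\lambda$. Writing $I^{(1)}$ for the coefficient of $\hbar$, the \emph{one-loop $\beta$-functional} is
\[\cO_\beta^{(1)} = \lim_{L\to0}\frac{\dd}{\dd\lambda}\Big|_{\lambda=1}I^{(1)}_\lambda[L].\]

\begin{prop}\label{beta_prop}
The functional $R$ has dimension $4$, and $\cO_\beta^{(1)} = R/8\pi^2$ for every strictly renormalizable family.
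\end{prop}
\begin{proof}
A graph of order $\hbar$ in (\ref{family}) is a wheel, or a single vertex of order $\hbar$, with trees attached. Summing over the trees replaces $\phi$ by the formal solution $\Phi$ of $\Phi = \phi-\frac12P(\eps,L)[\Phi,\Phi]$. On Schwartz space, $P(\eps,L)\to P(0,L)$ as $\eps\to0$, and $P(0,L)\to0$ as $L\to0$. So $\Phi$ has a limit $\Phi_L(\phi)$ as $\eps\to0$, and $\Phi_L(\phi)\to\phi$ as $L\to0$. By Lemma \ref{wheel_lemma},
\[I^{(1)}[L] = (\Gamma_L^\ren+J)\circ\Phi_L .\]

Rescaling preserves $Q$ and the bracket, and it intertwines $P(\eps,L)$ with $P(\lambda^2\eps,\lambda^2L)$. Hence $\Phi_{\lambda^2L}(\phi_\lambda) = \Phi_L(\phi)_\lambda$ and $\Gamma_{\lambda^2\eps,\lambda^2L}(\phi_\lambda) = \Gamma_{\eps,L}(\phi)$. Expand the second identity as $\eps\to0$. The logarithmic and constant terms give
\[R(\phi_\lambda) = R(\phi),\qquad \Gamma^\ren_{\lambda^2L}(\phi_\lambda) = \Gamma_L^\ren(\phi)+\frac{\log\lambda}{8\pi^2}R(\phi).\]
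The first equation says that $R$ has dimension $4$. If $J_d$ is the part of $J$ of dimension $d$, the second gives
\begin{equation}\label{flow}
I^{(1)}_\lambda[L] = \Big(\Gamma_L^\ren+\frac{\log\lambda}{8\pi^2}R+\sum_d\lambda^{4-d}J_d\Big)\circ\Phi_L .
\end{equation}
Strict renormalizability forces $J=J_4$. Now differentiate in $\lambda$ and let $L\to0$.
\end{proof}

The energy scale is $\lambda^{-1}$, so the rate of change of $g$ with the logarithm of the energy is defined as follows.

\begin{definition}\label{beta_def}
The \emph{one-loop $\beta$-function} is the number $\beta^{(1)}(g)$ for which $[\cO_\beta^{(1)}] = -\beta^{(1)}(g)\,[\del_gS]$.
\end{definition}

By Lemma \ref{coupling_lemma} there is at most one such number. The same lemma lets us rewrite the condition as $[\cO_\beta^{(1)}] = g^{-1}\beta^{(1)}(g)\,[\int|F_+|^2]$, which is how $\beta^{(1)}(g)$ is read off at the end of \cite[Section 5.4]{EWY}.

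\section{The One-Loop Calculation} \label{one_loop_section}

\begin{theorem}\label{main_theorem}
For every strictly renormalizable quantization of Yang--Mills theory with gauge group $G$ and fermions in $V$, the functional $\cO_\beta^{(1)}$ is a cocycle, its class is a multiple of $[\del_gS]$, and
\[\beta^{(1)}(g) = -\frac{g^3}{16\pi^2}\left(\frac{11}3C(\fg)-\frac43C(V)\right).\]
\end{theorem}

\subsection{Reduction to Two Numbers}

\begin{prop}\label{structure_prop}
There are constants $y$ and $z$ such that
\begin{enumerate}
\item[(1)] $[R] = y[Y]$;
\item[(2)] the part of $R$ that is bilinear in $A^\vee$ and $c$ is $-z\int\la A^\vee,\dd c\ra$;
\item[(3)] if $A$ is constant, $B=F_+$ and all other fields vanish, then $R$ has density $(y+4z)\cdot\frac14|F|^2$.
\end{enumerate}
\end{prop}
\begin{proof}
The functional $\overline R$ has ghost number $0$ and dimension $4$, and by Lemma \ref{residue_lemma} each ghost in it carries a derivative. A monomial that contains a ghost or an antifield must contain both. By the table of dimensions, it is then of the type $A^\vee\del c$. Invariance under $H$ now gives (2).

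Comparing with (\ref{E}), we see that $\overline{R-zE}$ depends only on $A,\psi,\bar\psi$. Lemmas \ref{auxiliary_lemma} and \ref{invariant_lemma} show that
\[\overline{R-zE} = yY+\int\bar\psi\slashed\nabla K\psi\]
and that $[R] = [R-zE] = y[Y]$. On the fields in (3) we have $\overline E = \frac{\dd}{\dd t}|_{t=1}Y(tA)$. This has the density of $4Y$, since the density of $Y$ is quartic in a constant field.
\end{proof}

\subsection{The Ghost Term}

\begin{prop}\label{ghost_prop}
We have $z = \frac34g^2C(\fg)$.
\end{prop}
\begin{proof}
There is one wheel with external legs $A^\vee$ and $c$. Its vertices are $g\la A^\vee,[a,\eta]\ra$ and $g\la\dd\bar\eta,[a,c]\ra$. The free ghost action is $\int\la\dd\bar\eta,\dd\eta\ra$. Contracting $\eta$ with $\bar\eta$ therefore replaces $\eta$ in the first vertex by the solution of $\dd^*(\dd\eta+g[a,c])=0$. Since $\dd^*a=0$, the solution is $\eta = g\Delta^{-1}[a_\nu,\del_\nu c]$, and we obtain
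\[g^2\int\big\la A^\vee_\mu,\big[a_\mu,\Delta^{-1}[a_\nu,\del_\nu c]\big]\big\ra .\]
Now contract the two copies of $a$ using (\ref{gluon}). The leading term of the resulting symbol is
\[-g^2C(\fg)\,|p|^{-4}(\delta_{\mu\nu}-n_\mu n_\nu)\,\la A^\vee_\mu,\del_\nu c\ra .\]
It already has degree $-4$, and $\Av(\delta_{\mu\nu}-n_\mu n_\nu) = \frac34\delta_{\mu\nu}$.
\end{proof}

\subsection{Constant Fields}

\begin{prop}\label{constant_prop}
We have $y+4z = -\frac23g^2C(\fg)+\frac43g^2C(V)$.
\end{prop}
\begin{proof}
Take $\phi$ as in Proposition \ref{structure_prop}(3). Nothing depends on $x$, so (\ref{composition}) is the ordinary matrix product. The matrix $PU$ has image in $\Lambda$, and $1+PU = P(Q+U)$ on $\Lambda$. Hence the superdeterminant of $1+PU$ is that of the Hessian of $S$ along $\Lambda$ at $\phi$, divided by its value at $\phi=0$.

Let $X_\mu = -igA_\mu$, acting on $\fg_{\mathbb C}$ or on $V$, and let $\Pi_\mu = p_\mu+X_\mu$. Then $\nabla_\mu$ has symbol $i\Pi_\mu$. The Hessian splits into bosonic, ghost and spinor blocks. The bosonic action is $Y-\frac12\int|B-F_+|^2$, so at $B=F_+$ a triangular change of variables decouples $B$ and leaves the Hessian of $Y$. Linearizing $\delta Y/\delta A_\mu = -\nabla_\nu F_{\nu\mu}$ shows that this Hessian is
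\[\mathcal H_{\mu\nu} = \Pi^2\delta_{\mu\nu}+\Pi_\mu\Pi_\nu-2\Pi_\nu\Pi_\mu .\]
Let $\mathcal H_\perp$ be its compression to the directions perpendicular to $p$. The other two blocks pair odd variables: $\bar\eta$ with $\eta$ through $\dd^*\nabla$, and $\bar\psi$ with $\psi$ through $\slashed\nabla$. By homogeneity, the terms of degree $-4$ in $p$ are the terms quartic in $X$. So the density of $R$ is the average over $p=n$ of the quartic part of
\begin{equation}\label{determinants}
\tfrac12\Big(\log\det\mathcal H_\perp-2\log\det\nolimits_\fg(n\cdot\Pi)\Big)-\log\det\slashed\Pi .
\end{equation}

Choose an orthonormal frame of $\RR^4$ whose zeroth vector is $n$, and let $i,j$ run over the other three directions. Then $\Pi_0 = 1+X_0$ and $\Pi_i=X_i$. In either representation, put
\[T = X_iX_i,\qquad w = \tr(-X_0^4+6X_0^2T-T^2),\qquad f = \sum_{\mu,\nu}\tr[X_\mu,X_\nu]^2,\qquad f_\perp = \sum_{i,j}\tr[X_i,X_j]^2 .\]
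We write $\doteq$ for equality of quartic parts. If a matrix $M$ is quadratic in $X$, then factoring out $(1+X_0)^2$ gives
\begin{equation}\label{quartic}
\log\det\big((1+X_0)^2+M\big)\doteq\tr\big(-\tfrac12X_0^4+3X_0^2M-\tfrac12M^2\big).
\end{equation}

\emph{Gauge sector.} We have $\mathcal H_\perp = (1+X_0)^2+M$ with $M_{ij} = T\delta_{ij}+X_iX_j-2X_jX_i$. Here $M_{ii}=2T$ and
\[\tr(M_{ij}M_{ji}) = 6\tr T^2-4\tr(X_iX_jX_iX_j) = 2\tr T^2-2f_\perp .\]
By (\ref{quartic}), $\log\det\mathcal H_\perp\doteq\tr(-\frac32X_0^4+6X_0^2T-T^2)+f_\perp$. The ghosts add $-2\log\det(1+X_0)\doteq\frac12\tr X_0^4$. So the bracket in (\ref{determinants}) has quartic part $w+f_\perp$, computed in $\fg$.

\emph{Matter sector.} We have $\slashed\Pi^2 = (1+X_0)^2+M$ with $M = T+\sum_{\mu<\nu}\gamma_\mu\gamma_\nu[X_\mu,X_\nu]$. The trace of $M$ over the spinor indices is $4T$, and $\tr M^2 = 4\tr T^2-2f$. By (\ref{quartic}), $\log\det\slashed\Pi\doteq w+\frac12f$, computed in $V$.

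\emph{Averages.} Three of the six coordinate planes are perpendicular to $n$, so averaging over all frames gives $\Av f_\perp = \frac12f$. With $X^2 = X_\mu X_\mu$ we have $w = \tr(-8X_0^4+8X_0^2X^2-(X^2)^2)$. By (\ref{moments}),
\[\Av w = \tfrac13\tr\big((X^2)^2-X_\mu X_\nu X_\mu X_\nu\big) = -\tfrac16f .\]
Thus $w+f_\perp$ and $w+\frac12f$ both have average $\frac13f$, and the density of $R$ is $\frac16f_\fg-\frac13f_V$. Finally $[X_\mu,X_\nu] = -gF_{\mu\nu}$, so $f_V = -4g^2C(V)\cdot\frac14|F|^2$, and likewise for $\fg$. Since $\fg$ is non-abelian we can choose $A$ with $F\ne0$, and the claim follows from Proposition \ref{structure_prop}(3).
\end{proof}

\subsection{Completing the Proof}
Propositions \ref{ghost_prop} and \ref{constant_prop} give
\[y = -\tfrac23g^2C(\fg)+\tfrac43g^2C(V)-4\cdot\tfrac34g^2C(\fg) = -g^2\left(\tfrac{11}3C(\fg)-\tfrac43C(V)\right).\]
The functional $\cO_\beta^{(1)} = R/8\pi^2$ is closed by Lemma \ref{residue_lemma}. By Proposition \ref{structure_prop}(1) and Lemma \ref{coupling_lemma},
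\[[\cO_\beta^{(1)}] = \frac y{8\pi^2}[Y] = -\frac{gy}{16\pi^2}[\del_gS].\]
Therefore $\beta^{(1)}(g) = gy/16\pi^2$, which proves Theorem \ref{main_theorem}. \qed

\begin{remark}
The result holds for every $J$ of dimension $4$, so it is independent of the question of which $J$ solve the quantum master equation. For an arbitrary local $J$, equation (\ref{flow}) shows that it still describes the dimension $4$ part of $\cO_\beta^{(1)}$. If $G$ is semisimple there is one pair $y,z$ for each simple factor, and the two calculations above, with fields in that factor, give the same formula for its coupling constant.
\end{remark}

\begin{remark}
In contrast with \cite[Section 5.1]{EWY}, we do not discard the wheels with more than two vertices. Indeed, the matter term in Proposition \ref{constant_prop} is the logarithmic divergence of a wheel with four vertices. As a check, in the pure gauge theory the quadratic and cubic terms of $Y$ appear in $\overline R$ with coefficients $y+2z = -\frac{13}6g^2C(\fg)$ and $y+3z = -\frac{17}{12}g^2C(\fg)$. These are the familiar Landau gauge divergences of the gluon self-energy and the three-gluon vertex.
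\end{remark}

\appendix
\section{Asymptotics of Wheels} \label{appendix}

\begin{proof}[Proof of Lemma \ref{wheel_lemma}]
Fix $L$. In momentum space, the term of degree $m\ge1$ in $\Gamma_{\eps,L}$ is a finite linear combination of integrals
\[\int_{k_1+\dots+k_m=0}\hat u_1(k_1)\cdots\hat u_m(k_m)\int\frac{\dd^4p}{(2\pi)^4}\prod_{j=1}^mP_j^{\eps,L}(p+q_j),\qquad q_j = k_j+\dots+k_m .\]
Here the $u_j$ are components of $\phi$, and the $P_j^{\eps,L}$ are entries of one of the two summands in (\ref{propagator}). Each $P_j^{\eps,L}$ is smooth in $p$ and in $\eps\in[0,L]$. For $p\ne0$,
\[P_j^{\eps,L}(p) = P_j(p)\big(\chi_j(\eps|p|^2)-\chi_j(L|p|^2)\big),\]
where $P_j$ is the corresponding homogeneous entry of $P$, and $\chi_j(t)$ is $e^{-t}$ or $(1+t)e^{-t}$. It follows that $|\del^\alpha P_j^{\eps,L}(p)|\le C_\alpha(1+|p|)^{-1-|\alpha|}$, uniformly in $\eps$.

Take the Taylor expansion of the product in $q = (q_1,\dots,q_m)$ to third order. Since $1+|p|\le(1+|p+q_j|)(1+|q_j|)$, the remainder is bounded by $(1+|p|)^{-5}$ times a polynomial in $|q|$, uniformly in $\eps$. By dominated convergence, its integral over $p$ converges in the required sense. The same holds for the integral of the Taylor polynomial over $|p|\le1$. It also holds on $|p|\ge1$ for every term that contains a factor $\chi_j(L|p|^2)$ or one of its derivatives.

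Write $p=rn$. What remains is the integral over $r\ge1$ of finitely many terms $q^\alpha r^{-d}h(n,\eps r^2)$. Here $d\ge1$ is an integer, $h(n,t)$ is $e^{-mt}$ times a polynomial in $t$, and nothing depends on $L$. Up to a quantity that converges as $\eps\to0$,
\[\int_1^\infty r^{3-d}h(n,\eps r^2)\,\dd r =
\begin{cases}
\eps^{(d-4)/2}\int_0^\infty r^{3-d}h(n,r^2)\,\dd r & \text{if } d<4,\\
-\frac12h(n,0)\log\eps & \text{if } d=4,\\
0 & \text{if } d>4.
\end{cases}\]
These divergent terms are polynomial in the $k_j$, so they define local functionals.

The terms $q^\alpha r^{-d}h(n,0)$ make up the Taylor polynomial of $\prod_jP_j(p+q_j)$, and Taylor expansion in $q$ is the Fourier transform of the product rule (\ref{composition}). So the terms with $d=4$ add up to the part of degree $-4$ of the symbol $\frac12\str\log(1+PU)$. Since $\mathrm{vol}(S^3)/(2\pi)^4 = 1/8\pi^2$, the coefficient of $\log\eps$ is $-R/16\pi^2$.
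\end{proof}

\end{document}
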